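\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,left=24mm,right=24mm,top=34mm,bottom=34mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\bl}{\operatorname{bl}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
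\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\numberwithin{equation}{section}

\title[Alperin--McKay for $2$-blocks of maximal defect]{A short proof of the Alperin--McKay conjecture for $2$-blocks of maximal defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brough and Ruhstorfer that $2$-blocks of maximal defect satisfy the Alperin--McKay conjecture. The inductive condition for these blocks is deduced from the block-free results of Malle and Sp\"ath by a congruence between character values and, in types $A$ and $E_6$, by a count over Levi subgroups.
\end{abstract}

\maketitle

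\section{Introduction}

The local-global counting conjectures assert that numerical invariants of an $\ell$-block of a finite group can be read off from normalisers of $\ell$-subgroups. For the set $\Irr_0(b)$ of characters of height zero in a block $b$, the prediction is as follows.

\begin{conj}[Alperin--McKay]
If an $\ell$-block $b$ of a finite group has Brauer correspondent $B$ in the normaliser of a defect group, then $|\Irr_0(b)|=|\Irr_0(B)|$.
\end{conj}

Our aim is a simpler proof of the following case, which is due to Brough and Ruhstorfer \cite{BR}.

\begin{thm}\label{main}
Suppose that $G$ is a finite group, $P$ is a Sylow $2$-subgroup of $G$ and $b$ is a $2$-block of $G$ with defect group $P$. Then the Brauer correspondent $B$ of $b$ in $\N_G(P)$ satisfies
$$|\Irr_0(b)|=|\Irr_0(B)|.$$
\end{thm}

Summing over $b$ gives the McKay conjecture for the prime $2$. Malle and Sp\"ath \cite{MS} proved that conjecture by completing the verification of the inductive McKay condition of \cite{IMN}. There is a stronger inductive condition for the Alperin--McKay conjecture, the AM-condition of Sp\"ath \cite{SpAM}. By a version of her reduction theorem \cite[Proposition 2.5]{CS}, Theorem \ref{main} follows from the next statement.

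\begin{thm}\label{inductive}
Every finite non-abelian simple group satisfies the AM-condition for the $2$-blocks of maximal defect.
\end{thm}

The proof in \cite{BR} parametrises the height zero characters in the principal blocks of a group of Lie type and of its Sylow normaliser. It then follows automorphisms through both parametrisations, using the extension maps and the equivariant Harish-Chandra theory of \cite{MS}. The other blocks are reached through Ruhstorfer's reductions \cite{Ru1,Ru2} and the classification of unipotent and quasi-isolated blocks \cite{En,KeM}. Alternating, sporadic, Suzuki and Ree groups, groups in characteristic $2$ and exceptional covers each require their own verification of the AM-condition. Ruhstorfer \cite{Ru3} later built on this work to treat all $2$-blocks.

We need none of these steps, and we quote no case of the AM-condition. For characters of odd degree, the requirements on blocks follow from a congruence on the centraliser of a Sylow $2$-subgroup. Outside types $A$ and $E_6$ in odd characteristic, we show that \emph{any} solution of the inductive McKay condition satisfies this congruence once the local extensions have been multiplied by suitable linear characters. In the two remaining families, Lusztig induction matches the height zero characters of each block of maximal defect with those of the principal block of a Levi subgroup. The McKay equalities for these Levi subgroups, extended by $2$-groups of automorphisms, then form a triangular linear system. Solving it gives the number of invariant characters in every block, so the characters never have to be listed.

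Like \cite{BR}, we rely on the classification of finite simple groups, on the reduction theorem and on \cite{MS}. From the last we use only the final statements, Theorems \ref{McKay} and \ref{iMcKay} below, which do not involve blocks. We also use the description of Sylow $2$-normalisers by Kondrat'ev and Mazurov \cite{KM,Ko} and general facts on Lusztig series.

Several of the ideas have earlier sources. Proposition \ref{discrepancy} and Lemma \ref{odd automorphisms} are elementary cases of Dade's theory of block extensions \cite{Da}, which Koshitani and Sp\"ath \cite{KS} applied to the inductive conditions. Obtaining equivariance from the McKay equality for a semidirect product is an idea found in \cite[Lemma 2.1]{Ma} and, for cyclic groups of automorphisms, in \cite[Section 4]{BR}. The decomposition of the Sylow normaliser as a direct product is also exploited in \cite{BR}, and binary expansions are used in type $A$ much as in \cite{GKNT}. For type $A$, Theorem \ref{inductive} was first proved by Cabanes and Sp\"ath \cite[Theorem 1.1]{CS}; here it comes from the same argument as type $E_6$.

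\subsection*{Structure of the paper}
Section \ref{sec Sylow} collects the group theory. Section \ref{sec odd} contains the congruence criterion and some consequences of the McKay equality for arbitrary finite groups. An equivariant bijection in types $A$ and $E_6$ is obtained in Section \ref{sec action}, and the AM-condition for these groups in Section \ref{sec conditions}. Section \ref{sec rest} treats all other simple groups at once, and Section \ref{sec end} concludes.

\section{Sylow $2$-subgroups}\label{sec Sylow}

\subsection{Simple groups}

We use a sign $\eps=\pm1$ to distinguish untwisted from twisted groups. Let $\cF$ consist of the following simple groups, to which we attach integers $r$ and $d$.
\begin{itemize}
\item $\PSL_n^\eps(q)$, with $q$ odd and $n$ not a power of $2$. We write $n=n_1+\dots+n_r$ as a sum of distinct powers of $2$ and set $d:=\gcd(n,q-\eps)$.
\item $E_6^\eps(q)$, with $q$ odd. We set $r:=2$ and $d:=\gcd(3,q-\eps)$.
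\end{itemize}
The following is contained in the determination of the centralisers \cite{KM} and normalisers \cite{Ko} of Sylow $2$-subgroups of simple groups.

\begin{thm}[Kondrat'ev--Mazurov, Kondrat'ev]\label{KoMa}
Let $Q$ be a Sylow $2$-subgroup of a finite non-abelian simple group $S$.
\begin{enumerate}[(a)]
\item If $S\notin\cF$, then $\C_S(Q)$ is a $2$-group.
\item If $S\in\cF$, then $|\N_S(Q):Q|$ is the odd part of $(q-\eps)^{r-1}/d$.
\end{enumerate}
\end{thm}

\begin{lm}\label{Out}
Let $S\notin\cF$ and $Q$ be as above. Then the Sylow subgroups of $\Out(S)$ for odd primes are abelian, or $\C_{\Aut(S)}(Q)$ is a $2$-group.
\end{lm}

\begin{proof}
For alternating groups, sporadic groups and the Tits group, $\Out(S)$ is a $2$-group. For groups of Lie type, $\Out(S)$ is described in \cite[Theorem 2.5.12]{GLS}. Its Sylow subgroups for odd primes are cyclic, with two possible exceptions. In types $D_4$ and $E_6^\eps$, a Sylow $3$-subgroup may be a direct product of two cyclic groups. The other exception is $S=\PSL_n^\eps(q)$ with $\gcd(n,q-\eps)$ not a power of $2$. Here $q$ is even, since $S\notin\cF$.

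In this last case take for $Q$ the unitriangular subgroup, and let $\alpha\in\C_{\Aut(S)}(Q)$ have odd order. Write $\alpha=x\varphi$ with $x\in\PGL_n^\eps(q)$ and $\varphi$ a standard field automorphism of odd order. Then $x$ normalises $Q$, so it acts by a scalar on the highest root subgroup, a copy of $\mathbb F_q$. As $\alpha$ acts trivially there, so does $\varphi$, and hence $\varphi=1$. Now $x$ is semisimple and centralises a regular unipotent element, so $x=1$.
\end{proof}

\subsection{Groups of type $A$ and $E_6$}\label{setup}

Let $S\in\cF$, with $q=p^f$ for a prime $p$. Let $\bG$ be the simply connected group of type $A_{n-1}$ or $E_6$ over $\ol{\mathbb F}_p$, with maximal torus $\bT$ and Weyl group $W$. Let $F_0$ be the standard Frobenius map, acting on $\bT$ by $x\mapsto x^p$. Let $\iota$ be the Chevalley involution, which inverts $\bT$ and commutes with $F_0$. Up to an inner automorphism, $\iota$ is the non-trivial graph automorphism. Set $F:=F_0^f$ if $\eps=1$ and $F:=\iota F_0^f$ if $\eps=-1$, so that $F$ acts on $\bT$ by $x\mapsto x^{\eps q}$. No group in $\cF$ has an exceptional multiplier \cite[Section 6.1]{GLS}, so $G:=\bG^F$ is the universal covering group of $S$. Its centre has order $d$.

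Let $\bL_0\geq\bT$ be the Levi subgroup of block diagonal matrices with block sizes $n_1,\dots,n_r$ in type $A$, and a standard Levi subgroup of type $D_5$ in type $E_6$. Denote by $\cL$ the set of Levi subgroups of $\bG$ containing $\bL_0$. Each $\bL\in\cL$ is stable under $F_0$ and $\iota$, and we write $L:=\bL^F$. Let $P$ be a Sylow $2$-subgroup of $L_0$ and let $K$ be the Hall $2'$-subgroup of the abelian group $\Z^\circ(\bL_0)^F$. Since $\Z^\circ(\bL_0)$ has dimension $r-1$, the order of $K$ is the odd part of $(q-\eps)^{r-1}$.

\begin{lm}\label{normaliser}
The group $P$ is a Sylow $2$-subgroup of $G$, and $N:=\N_G(P)$ equals $P\times K$.
\end{lm}

\begin{proof}
Let $W_0$ be the Weyl group of $\bL_0$. The index $|W:W_0|$ is $n!/(n_1!\cdots n_r!)$ or $27$, and is therefore odd. By the order formula, $|G:L_0|_{p'}=\pm\sum_w(\eps q)^{l(w)}$, where $w$ runs over the shortest coset representatives of $W_0$ in $W$. Thus $|G:L_0|$ is odd. Clearly $P\times K\leq N$, and the orders agree by Theorem \ref{KoMa}(b).
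\end{proof}

\subsection{Automorphisms}

Keep this notation, and let $\Gamma$ be the stabiliser of $P$ in $\Aut(G)$.

\begin{lm}\label{Gamma}
\leavevmode
\begin{enumerate}[(a)]
\item Every element of $\Gamma$ is induced by a bijective endomorphism of $\bG$ which commutes with $F$ and stabilises each member of $\cL$.
\item The quotient $\Gamma/\C_\Gamma(P)$ is a $2$-group.
\end{enumerate}
\end{lm}

\begin{proof}
By \cite[Section 2.5]{GLS}, the group $\Out(G)$ has order $2fd$ and is generated by $F_0$, $\iota$ and the $d$ diagonal automorphisms. The latter are induced by the elements $y\in\bT$ with $y^{-1}F(y)\in\Z(\bG)$. Sending $y^{-1}F(y)$ to the outer automorphism induced by $y$ is a homomorphism from $\Z(\bG)$ onto the group of diagonal automorphisms.

(a) Let $\Delta\leq\Aut(G)$ be generated by $F_0$, $\iota$ and the conjugations by these $y$ and by the elements of $L_0$. Every element of $\Delta$ has the stated property. We have $\Aut(G)=\Inn(G)\Delta$, so $\Aut(G)=\Inn(G)(\Delta\cap\Gamma)$ by Sylow's theorem in $L_0$. The inner automorphisms in $\Gamma$ come from $N\leq L_0$. Hence $\Gamma\leq\Delta$.

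(b) The centre of $[\bL_0,\bL_0]$ is a $2$-group, so every $z\in\Z(\bG)$ of odd order lies in $\Z^\circ(\bL_0)$. By Lang's theorem $z=y^{-1}F(y)$ for some $y\in\Z^\circ(\bL_0)$, and this $y$ centralises $P$.

Next write $f=2^am$ with $m$ odd. Let $F_1$ be $F_0^{2^a}$ or $\iota F_0^{2^a}$, according to the sign $\eps$, so that $F_1^m=F$. The image of $F_1$ in $\Out(G)$ has order $m$ modulo diagonal automorphisms. Since $(x^m-1)/(x-1)$ is odd for every odd integer $x\neq1$, the order formula shows that $|G:\bG^{F_1}|$ is odd. So $F_1$ centralises a $G$-conjugate of $P$.

It follows that the image of $\C_\Gamma(P)$ in $\Out(G)$ has $2$-power index. The inner automorphisms in $\Gamma$ induce a $2$-group on $P$ by Lemma \ref{normaliser}, and (b) follows.
\end{proof}

\section{Characters of odd degree}\label{sec odd}

From now on, blocks are $2$-blocks. We write $\bl(\chi)$ for the block of a character $\chi$ and $\Irr_{2'}(X)$ for the set of irreducible characters of odd degree of a finite group $X$. This set is the union of the sets $\Irr_0(b)$ over the blocks $b$ of maximal defect. Let $\mathcal O$ be the localisation of the ring of algebraic integers at a maximal ideal containing $2$, and let $\pi:\mathcal O\to k$ be the map onto its residue field. We write $x\equiv y$ if $\pi(x)=\pi(y)$. Odd integers and roots of unity of $2$-power order are congruent to $1$. Every homomorphism $X\to k^\times$ lifts to a unique linear character of odd order.

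\subsection{Congruences and block induction}

\begin{notation}\label{triple}
Let $X\lhd A$ be finite groups, $P$ a Sylow $2$-subgroup of $X$, and $\N_A(P)\leq H\leq A$. Put $N:=\N_X(P)$ and $C:=\C_A(P)$. Let $\tilde\chi\in\Irr_{2'}(A)$ and $\tilde\psi\in\Irr_{2'}(H)$ restrict to irreducible characters $\chi$ of $X$ and $\psi$ of $H\cap X$. On the algebra $R:=(kC)^N$ of fixed points under conjugation, define linear forms
$$\omega\Big(\sum_{c\in C} a_cc\Big):=\sum_{c\in C} a_c\,\pi(\tilde\chi(c)),\qquad \omega'\Big(\sum_{c\in C} a_cc\Big):=\sum_{c\in C} a_c\,\pi(\tilde\psi(c)).$$
For $c\in C$, let $c^+\in R$ be the sum of the $N$-conjugates of $c$. These sums span $R$. Each has an odd number of terms, so $\omega(c^+)=\pi(\tilde\chi(c))$ and $\omega'(c^+)=\pi(\tilde\psi(c))$.
\end{notation}

\begin{lm}\label{congruence}
In this situation the following hold.
\begin{enumerate}[(a)]
\item The maps $\omega$ and $\omega'$ are algebra homomorphisms.
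\item We have $\bl(\psi)^X=\bl(\chi)$ if and only if $\chi\equiv\psi$ on $\C_X(P)$.
\item If $\tilde\chi\equiv\tilde\psi$ on $C$, then $\bl(\tilde\psi_{H\cap J})^J=\bl(\tilde\chi_J)$ for all $X\leq J\leq A$.
\end{enumerate}
\end{lm}

\begin{proof}
Consider the Brauer homomorphism $\Br_P:(kA)^X\to R$, which deletes the terms outside $C$. By Sylow's theorem in $\C_X(c)$, the $X$-conjugates of $c\in C$ which lie in $C$ are its $N$-conjugates. Thus $\Br_P$ maps the $X$-class sum of $c$ to $c^+$, and it is surjective.

By Schur's lemma, the sum of an $X$-class $a^X\subseteq A$ acts as the scalar $|a^X|\tilde\chi(a)/\chi(1)$ in a representation affording $\tilde\chi$. Reducing these scalars gives an algebra homomorphism $(kA)^X\to k$. It equals $\omega\circ\Br_P$, because $\chi(1)\equiv1$ and $|a^X|\equiv|a^X\cap C|$. So $\omega$ is a homomorphism. The same argument for $H\cap X\lhd H$ applies to $\omega'$.

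This also shows that the central characters of $\bl(\tilde\chi_J)$ and $\bl(\tilde\psi_{H\cap J})$ are restrictions of $\omega\circ\Br_P$ and $\omega'\circ\Br_P$. Since $C\leq H$, the definition of block induction now says that $\bl(\tilde\psi_{H\cap J})^J=\bl(\tilde\chi_J)$ if and only if $\omega$ and $\omega'$ agree on $\Br_P(\Z(kJ))$. This gives (c). For $J=X$ this algebra is spanned by the $c^+$ with $c\in\C_X(P)$, which gives (b).
\end{proof}

When the congruence in (b) holds, the one in (c) can fail only by a linear character.

\begin{prop}\label{discrepancy}
Assume that $\chi\equiv\psi$ on $\C_X(P)$. Then there are a subgroup $A_0\lhd A$ with $X\leq A_0\leq XC$ and an $A$-invariant linear character $\mu$ of $A_0/X$ of odd order such that, for $c\in C$,
$$\tilde\chi(c)\equiv\mu(c)\tilde\psi(c)\ \text{ if } c\in A_0,\qquad \tilde\chi(c)\equiv\tilde\psi(c)\equiv0\ \text{ if } c\notin A_0.$$
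\end{prop}

\begin{proof}
The algebra $R$ is graded by $XC/X$, with $c^+$ of degree $Xc$. By assumption $\omega$ and $\omega'$ agree on the identity component. Let $m:=|A:X|$. If $z,w\in R$ are homogeneous of the same degree, then $z^m$ and $z^{m-1}w$ lie in the identity component, so
$$\omega(z)^m=\omega'(z)^m\quad\text{and}\quad\omega(z)^{m-1}\omega(w)=\omega'(z)^{m-1}\omega'(w).$$
Hence $\omega(z)\neq0$ if and only if $\omega'(z)\neq0$, and in that case
$$\omega(w)=\frac{\omega(z)}{\omega'(z)}\,\omega'(w).$$
The degrees of the homogeneous $z$ with $\omega(z)\neq0$ are closed under multiplication and so form a subgroup $A_0/X$. For such $z$, the ratio $\omega(z)/\omega'(z)$ depends only on the degree and defines a homomorphism $A_0/X\to k^\times$. Let $\mu$ be its lift of odd order. The congruences follow by evaluating at $c^+$. Finally, $\N_A(P)$ acts on $R$ preserving $\omega$ and $\omega'$, and $A=X\N_A(P)$. Thus $A_0$ and $\mu$ are $A$-invariant.
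\end{proof}

We will extend linear characters by means of \cite[Theorem 6.26]{Is}:

\begin{lm}\label{linear}
Let $X\lhd A$ and let $\lambda$ be an $A$-invariant linear character of $X$. Suppose that, for each prime $\ell$ dividing its order, $\lambda$ extends to the preimage of a Sylow $\ell$-subgroup of $A/X$. Then $\lambda$ extends to $A$.
\end{lm}

\subsection{Invariant characters}

The next result is \cite[Theorem 1]{MS}.

\begin{thm}[Malle--Sp\"ath]\label{McKay}
If $Q$ is a Sylow $2$-subgroup of a finite group $Y$, then $|\Irr_{2'}(Y)|=|\Irr_{2'}(\N_Y(Q))|$.
\end{thm}

\begin{lm}\label{fixed}
Let $X$ be a finite group with Sylow $2$-subgroup $P$, and let $N:=\N_X(P)$.
\begin{enumerate}[(a)]
\item If a $2$-group $U$ acts on $X$ and stabilises $P$, then $|\Irr_{2'}(X)^U|=|\Irr_{2'}(N)^U|$.
\item If $X$ is perfect and normal of $2$-power index in $Y$, then every $\N_Y(P)$-invariant character in $\Irr_{2'}(N)$ extends to $\N_Y(P)$.
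\end{enumerate}
\end{lm}

\begin{proof}
First let $Y$ be any group in which $X$ is normal of $2$-power index, and let $Q\geq P$ be a Sylow $2$-subgroup of $Y$. Then $\N_Y(Q)\leq\N_Y(P)=NQ$, so $|\Irr_{2'}(Y)|=|\Irr_{2'}(NQ)|$ by Theorem \ref{McKay}. The characters in these two sets restrict irreducibly to $X$ and $N$ respectively. By Gallagher's theorem, the size of a non-empty fibre of either restriction map is the number of linear characters of $Y/X\cong NQ/N$. Therefore
\begin{equation}\label{extend}
|\{\chi\in\Irr_{2'}(X)\mid\chi\text{ extends to }Y\}|=|\{\psi\in\Irr_{2'}(N)\mid\psi\text{ extends to }NQ\}|.
\end{equation}
On either side, an invariant character extends if and only if its determinant does \cite[Theorem 6.25]{Is}.

For (a) take $Y=X\rtimes U$, so that $NQ=N\rtimes U$. Invariant linear characters extend to semidirect products, so \eqref{extend} is the claim. In (b) the determinants on $X$ are trivial, so the left side of \eqref{extend} is $|\Irr_{2'}(X)^Q|$. By (a) this equals $|\Irr_{2'}(N)^Q|$. Hence all characters in $\Irr_{2'}(N)^Q$ extend.
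\end{proof}

\section{Action of automorphisms in types $A$ and $E_6$}\label{sec action}

We return to $S\in\cF$ and the notation of Section \ref{setup}.

\subsection{Blocks of Levi subgroups}

Let $(\bG^*,\bT^*,F^*)$ be dual to $(\bG,\bT,F)$. Duality gives a bijection $\bL\mapsto\bL^*$ from $\cL$ to the set of Levi subgroups of $\bG^*$ containing $\bL_0^*$. Since $\bG^*$ is adjoint, each $\Z(\bL^*)$ is a torus. Let $K^*$ be the Hall $2'$-subgroup of $\Z(\bL_0^*)^{F^*}$. The torus $\Z(\bL_0^*)$ has dimension $r-1$, and $F^*$ acts on it by $x\mapsto x^{\eps q}$. Thus $|K^*|=|K|$.

\begin{lm}\label{dual}
The elements of $K^*$ are pairwise non-conjugate in $\bG^*$, and their centralisers in $\bG^*$ are Levi subgroups.
\end{lm}

\begin{proof}
In type $A$ we have $\bG^*=\PGL_n$, and the elements of $K^*$ lift to matrices which are scalar on each of the $r$ blocks. For such a matrix, the binary expansion of the multiplicity of an eigenvalue determines the blocks on which it occurs. Hence two such matrices are conjugate only if they are equal. So if $x,x'$ are two of the lifts and $gxg^{-1}=ax'$ for some $g\in\GL_n$ and some scalar $a$, then $x=ax'$. This proves the first claim. For $x=x'$ it forces $a=1$, so the centraliser in $\PGL_n$ is the image of the Levi subgroup $\C_{\GL_n}(x)$.

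In type $E_6$, the simple root outside $D_5$ has coefficient $0$ or $\pm1$ in every root. Hence $\C^\circ_{\bG^*}(t)=\bL_0^*$ for $1\neq t\in K^*$, and any element conjugating $t$ into $K^*$ normalises $\bL_0^*$. The group $\N_{\bG^*}(\bL_0^*)/\bL_0^*$ acts faithfully on the one-dimensional torus $\Z(\bL_0^*)$, so its order is at most $2$. This order also divides $|W:W_0|=27$. Thus $\bL_0^*$ is self-normalising, and both claims follow.
\end{proof}

Let $\bL\in\cL$ and $t\in K^*$. By Lemma \ref{dual}, $\C_{\bL^*}(t)$ is an intersection of two Levi subgroups containing $\bL_0^*$. It therefore equals $\bL(t)^*$ for some $\bL(t)\in\cL$ with $\bL(t)\leq\bL$. Note that $\bL(1)=\bL$. Let $\cE_2(L,t)$ be the union of the rational Lusztig series $\cE(L,s)$ for which $s$ has $2'$-part $t$. We use the following general facts.
\begin{enumerate}[(L1)]
\item The set $\cE_2(L,t)$ is a union of blocks, and non-conjugate elements $t$ give disjoint sets \cite[Theorem 9.12]{CE}.
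\item Duality gives isomorphisms $z\mapsto\hat z$ from $\Z(\bL^*)^{F^*}$ to $\Irr(L/[\bL,\bL]^F)$, compatible with restriction to $\bT^F$. Multiplication by $\hat z$ maps $\cE(L,s)$ onto $\cE(L,zs)$ \cite[Proposition 8.26]{CE}.
\item Lusztig induction $R_{\mathbf M}^{\bL}$ from an $F$-stable Levi subgroup $\mathbf M$ maps $\cE(\mathbf M^F,s)$ into $\mathbb Z\cE(L,s)$ and multiplies degrees by $\pm|L:\mathbf M^F|_{p'}$. If $\C_{\bL^*}(s)\leq\mathbf M^*$, then up to this sign it is a bijection $\cE(\mathbf M^F,s)\to\cE(L,s)$. See \cite[Theorem 8.27, Proposition 15.7]{CE} and \cite[Proposition 12.17]{DM}.
\end{enumerate}
As $q>2$, Lusztig induction does not depend on the choice of a parabolic subgroup \cite{BM}. By Lemma \ref{Gamma}(a), induction between members of $\cL$ therefore commutes with $\Gamma$.

\begin{prop}\label{Levi}
Let $\bL\in\cL$.
\begin{enumerate}[(a)]
\item For each $t\in K^*$ there is exactly one block $b_t(L)$ of maximal defect in $\cE_2(L,t)$. Every block of $L$ of maximal defect arises from exactly one $t$, and $b_1(L)$ is the principal block.
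\item There is a bijection $\Irr_0(b_1(L(t)))\to\Irr_0(b_t(L))$ which commutes with the stabiliser of $b_t(L)$ in $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Since $\N_L(P)=P\times K$ with $K$ abelian, Brauer's first main theorem shows that $L$ has exactly $|K|$ blocks of maximal defect. The $|K|$ sets $\cE_2(L,t)$ with $t\in K^*$ are disjoint unions of blocks, by (L1) and Lemma \ref{dual}. The virtual character $R_{\bL_0}^{\bL}(\hat t)$ has odd degree, so it has a constituent of odd degree. Thus each $\cE_2(L,t)$ contains a block of maximal defect, and (a) follows by counting.

(b) Two elements with $2'$-part $t$ can only be conjugate by an element centralising $t$. So by (L2) and (L3), the map
$$\cE_2(L(t),1)\to\cE_2(L,t),\qquad\varphi\mapsto\pm R_{\bL(t)}^{\bL}(\hat t\varphi)$$
is a bijection. It preserves the parity of degrees, as $P\leq L(t)$. By (a) it restricts to a bijection between the two sets in (b).

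It remains to show that any $\gamma\in\Gamma$ stabilising $b_t(L)$ fixes $\hat t\in\Irr(L(t))$. The characters of odd order of $L_0/[\bL_0,\bL_0]^F$ are permuted by $\gamma$, so on $L_0$ we have $\hat t^{\,\gamma}=\hat s$ for some $s\in K^*$. Then $\gamma$ maps the odd degree constituents of $R_{\bL_0}^{\bL}(\hat t)$, which lie in $b_t(L)$, into $b_s(L)$. Hence $s=t$, and $\gamma$ fixes $\hat t$ on $L_0$. This suffices, because $L(t)=L_0[\bL(t),\bL(t)]^F$.
\end{proof}

\subsection{Fixed points}

The blocks of $N=P\times K$ are labelled by the characters $\theta\in\Irr(K)$, and
\begin{equation}\label{local}
\Irr_0(B_\theta)=\{\lambda\times\theta\mid\lambda\in\Irr(P/P')\}.
\end{equation}
The following count replaces an explicit description of the global characters.

\begin{prop}\label{count}
Let $U\leq\Gamma$ be a $2$-group and $b$ a $U$-stable block of $G$ of maximal defect. Then $|\Irr_0(b)^U|=|\Irr(P/P')^U|$.
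\end{prop}

\begin{proof}
For $\bL\in\cL$ put
$$\delta(\bL):=|\Irr_0(b_1(L))^U|-|\Irr(P/P')^U|.$$
By Proposition \ref{Levi} it is enough to show that $\delta$ vanishes on $\cL$. Fix $\bL$, and let $I$ be the set of $t\in K^*$ for which $b_t(L)$ is $U$-stable. The Brauer correspondence commutes with $U$, so $|I|=|\Irr(K)^U|$. Proposition \ref{Levi} and Lemma \ref{fixed}(a) give
$$\sum_{t\in I}|\Irr_0(b_1(L(t)))^U|=|\Irr_{2'}(L)^U|=|\Irr_{2'}(P\times K)^U|=|I|\cdot|\Irr(P/P')^U|.$$
In other words, $\sum_{t\in I}\delta(\bL(t))=0$. By induction on $\dim\bL$, the terms with $\bL(t)\neq\bL$ vanish. The other terms all equal $\delta(\bL)$, and the term for $t=1$ is one of them. Hence $\delta(\bL)=0$.
\end{proof}

\begin{lm}\label{odd automorphisms}
Let $b$ be a block of $G$ with Brauer correspondent $B_\theta$. If $\gamma\in\Gamma_b$ has odd order, then $\gamma$ acts trivially on $\Irr_0(b)$ and on $\Irr_0(B_\theta)$.
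\end{lm}

\begin{proof}
The automorphism $\gamma$ fixes $\theta$, and it centralises $P$ by Lemma \ref{Gamma}(b). So it acts trivially on the set \eqref{local}.

Let $m$ be the order of $\gamma$, and let $z$ be the sum of the $G$-conjugates of $\gamma$ in the group ring of $G\rtimes\langle\gamma\rangle$. Then $z^m\in\Z(\mathbb ZG)$. Extend $1_P\times\theta$ to a linear character $\tilde\theta$ of $N\rtimes\langle\gamma\rangle$ with $\tilde\theta(\gamma)=1$. As in the proof of Lemma \ref{congruence}, $\Br_P(z)$ is a sum of an odd number of $N$-conjugates of $\gamma$, so the reduction of $\tilde\theta$ takes the value $1$ on it. The central character of $b$ is the composite of $\Br_P$ with this reduction, and hence takes the value $1$ on $z^m$.

Thus $ze_\chi\neq0$ for the central idempotent $e_\chi\in\mathbb CG$ of any $\chi\in\Irr(b)$. Since $z$ commutes with $G$ and is supported on $G\gamma$, we have $ze_\chi=e_\chi ze_\chi=ze_{\chi^\gamma}e_\chi$. Therefore $\chi^\gamma=\chi$.
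\end{proof}

\begin{thm}\label{bijection}
There is a $\Gamma$-equivariant bijection $\Omega:\Irr_{2'}(G)\to\Irr_{2'}(N)$ with $\bl(\Omega(\chi))^G=\bl(\chi)$ for all $\chi$. Moreover, $\chi$ and $\Omega(\chi)$ lie over the same character of $\Z(G)$.
\end{thm}

\begin{proof}
Let $b$ have Brauer correspondent $B_\theta$. By Lemma \ref{odd automorphisms}, the group $\Gamma_b$ acts on $\Irr_0(b)$ and $\Irr_0(B_\theta)$ through a $2$-group. So each subgroup of $\Gamma_b$ has the same fixed points as its Sylow $2$-subgroups. By Proposition \ref{count} and \eqref{local}, it has equally many fixed points on the two sets. By Burnside's theorem on marks, they are isomorphic $\Gamma_b$-sets. Choose an isomorphism for one block in each $\Gamma$-orbit and transport it by $\Gamma$. This defines $\Omega$.

The two central characters agree on $\Z(G)_{2'}$ by Lemma \ref{congruence}(b). As $G$ is perfect, transfer gives $\Z(G)_2\leq P'$. A character of odd degree has a linear constituent on $P$, so both central characters are trivial on $\Z(G)_2$.
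\end{proof}

\section{The inductive conditions}\label{sec conditions}

We state the conditions of \cite[Section 10]{IMN} and \cite[Definition 7.2]{SpAM} in terms of extensions of characters. The second is restricted to maximal defect as in \cite[Definition 2.1]{CS}. See \cite{SpSurvey} for the equivalent language of character triples.

\begin{df}\label{conditions}
Let $S$ be a finite non-abelian simple group with universal covering group $G$. Let $P$ be a Sylow $2$-subgroup of $G$ and $\Gamma$ its stabiliser in $\Aut(G)$. Then $S$ satisfies the \emph{inductive McKay condition} for the prime $2$ if (i) and (ii) hold.
\begin{enumerate}[(i)]
\item There are a $\Gamma$-stable subgroup $M$ with $\N_G(P)\leq M<G$ and a $\Gamma$-equivariant bijection $\Omega:\Irr_{2'}(G)\to\Irr_{2'}(M)$ such that $\chi$ and $\psi:=\Omega(\chi)$ always lie over the same character of $\Z(G)$.
\item Let $\chi\in\Irr_{2'}(G)$, and let bars denote images modulo $\ker(\chi)\cap\Z(G)$. There is a finite group $A$ with $\ol G\lhd A$ and $\C_A(\ol G)=\Z(A)$, such that conjugation identifies $A/\Z(A)$ with $\Aut(G)_\chi$. Moreover, $\chi$ and $\psi$ have extensions $\tilde\chi$ to $A$ and $\tilde\psi$ to $H:=\ol M\N_A(\ol P)$ which lie over the same character of $\Z(A)$.
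\end{enumerate}
The group $S$ satisfies the \emph{AM-condition for the $2$-blocks of maximal defect} if these data can be chosen so that, for every $\chi$, we also have
\begin{enumerate}[(i),start=3]
\item $\bl(\psi)^G=\bl(\chi)$, and $\bl(\tilde\psi_{H\cap J})^J=\bl(\tilde\chi_J)$ for all $\ol G\leq J\leq A$.
\end{enumerate}
\end{df}

In (ii) we have $H\cap\ol G=\ol M$, so Notation \ref{triple} applies with $X=\ol G$.

\begin{thm}\label{AE}
Every $S\in\cF$ satisfies the AM-condition for the $2$-blocks of maximal defect.
\end{thm}

\begin{proof}
Take $M:=N$ and the bijection $\Omega$ of Theorem \ref{bijection}. Then (i) and the first part of (iii) hold. Fix $\chi\in\Irr_{2'}(G)$ and write $\psi=\lambda\times\theta$ on $\ol N=\ol P\times\ol K$.

If $\chi$ is trivial, let $A:=\Aut(S)$ and $\tilde\chi:=1_A$. Otherwise a representation affording $\chi$ embeds $\ol G$ in $\SL_{\chi(1)}(\mathbb C)$. We then let $A$ be the normaliser of $\ol G$ in this group and $\tilde\chi$ its natural character. By Schur's lemma, $A$ has the properties required in (ii), and $\Z(A)$ has odd order $\chi(1)$. Put $H:=\N_A(\ol P)$ and $C:=\C_A(\ol P)$. The group $H$ acts on $\ol G$ through $\Gamma_\chi=\Gamma_\psi$. Hence it fixes $\lambda$ and $\theta$, and $H/C$ is a $2$-group by Lemma \ref{Gamma}(b). We extend the two factors of $\psi$ separately.

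Apply Lemma \ref{fixed}(b) with $Y/\ol G$ a Sylow $2$-subgroup of $A/\ol G\cong H/\ol N$. Together with Lemma \ref{linear}, it shows that $\lambda\times1$ extends to $H$. The $2$-part $\tilde\lambda$ of an extension is again an extension.

For $\theta$ we use the homomorphism $\omega:R\to k$ attached to $\tilde\chi$ in Lemma \ref{congruence}(a); its construction does not involve $\tilde\psi$. Let $e\in k\ol K$ be the idempotent belonging to $\theta$. It is central in $kC$, and $xe=\pi(\theta(x))e$ for $x\in\ol K$. It follows that $ec\in R$ and $ec^+=ec$ for all $c\in C$. By Lemma \ref{congruence}(b) for $G$, we have $\chi\equiv\theta$ on $\ol K$, so $\omega(e)=1$. Consequently
$$c\longmapsto\pi(\tilde\chi(c))=\omega(c^+)=\omega(ec^+)=\omega(ec)$$
is a homomorphism $C\to k^\times$, and it is $H$-invariant. Since $H/C$ is a $2$-group, Lemma \ref{linear} shows that its lift of odd order extends to $H$. Choose an extension $\tilde\theta$ of odd order. Then $\tilde\theta$ restricts to $1\times\theta$ on $\ol N$.

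Thus $\tilde\psi:=\tilde\lambda\tilde\theta$ extends $\psi$, and $\tilde\psi\equiv\tilde\theta\equiv\tilde\chi$ on $C$. Since $\Z(A)\leq C$ has odd order, this congruence shows that $\tilde\chi$ and $\tilde\psi$ lie over the same character of $\Z(A)$. So (ii) holds, and Lemma \ref{congruence}(c) completes (iii).
\end{proof}

\section{The other simple groups}\label{sec rest}

Theorem \ref{McKay} is proved in \cite{MS} by completing the verification of the following statement and applying the reduction of \cite{IMN}.

\begin{thm}[Malle--Sp\"ath]\label{iMcKay}
Every finite non-abelian simple group satisfies the inductive McKay condition for the prime $2$.
\end{thm}

We need no information on how the data in this theorem are constructed.

\begin{thm}\label{others}
Every finite non-abelian simple group $S\notin\cF$ satisfies the AM-condition for the $2$-blocks of maximal defect.
\end{thm}

\begin{proof}
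By Theorem \ref{iMcKay} we can choose data satisfying (i) and (ii) of Definition \ref{conditions}. Let $\chi\in\Irr_{2'}(G)$ and $\psi=\Omega(\chi)$ lie over $\nu\in\Irr(\Z(G))$. By Theorem \ref{KoMa}(a), the $2'$-part $c_{2'}$ of any $c\in\C_G(P)$ is central in $G$. Hence
$$\chi(c)\equiv\chi(c_{2'})\equiv\nu(c_{2'})\equiv\psi(c_{2'})\equiv\psi(c),$$
and $\bl(\psi)^G=\bl(\chi)$ by Lemma \ref{congruence}(b).

The same congruences hold on $\C_{\ol G}(\ol P)$, for the same reason. Let $A_0$ and $\mu$ be given by Proposition \ref{discrepancy} for $\ol G\lhd A$. On $\Z(A)$ we have $\tilde\chi\equiv\tilde\psi\not\equiv0$ by (ii). So $\Z(A)\leq A_0$, and $\mu$ is trivial on $\Z(A)$. We may therefore view $\mu$ as an invariant character of the normal subgroup $D_0:=A_0/\ol G\Z(A)$ of
$$D:=A/\ol G\Z(A)\leq\Out(S).$$

We claim that $\mu$ extends to $D$. If $\C_{\Aut(S)}(Q)$ is a $2$-group, where $Q$ is the image of $P$ in $S$, then $D_0$ is a $2$-group because $A_0\leq\ol G\C_A(\ol P)$. In this case $\mu=1$. Otherwise, by Lemma \ref{Out}, a Sylow $\ell$-subgroup $E$ of $D$ is abelian for every odd prime $\ell$. Choose $\rho\in\Irr(E)$ agreeing with $\mu$ on $D_0\cap E$. Then $xy\mapsto\mu(x)\rho(y)$, for $x\in D_0$ and $y\in E$, extends $\mu$ to $D_0E$. The claim now follows from Lemma \ref{linear}.

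Let $\tilde\mu$ be an extension, inflated to $A$, and replace $\tilde\psi$ by $\tilde\mu_H\tilde\psi$. This preserves (ii), as $\tilde\mu$ is trivial on $\ol G\Z(A)$. By Proposition \ref{discrepancy} we now have $\tilde\chi\equiv\tilde\psi$ on all of $\C_A(\ol P)$. So (iii) holds by Lemma \ref{congruence}(c).
\end{proof}

\section{Proof of the main results}\label{sec end}

We use the reduction theorem of \cite{SpAM} in the form given in \cite[Proposition 2.5]{CS}.

\begin{thm}[Sp\"ath, Cabanes--Sp\"ath]\label{reduction}
Assume that all finite non-abelian simple groups satisfy the AM-condition for the $2$-blocks of maximal defect. Then every $2$-block of maximal defect of a finite group has as many characters of height zero as its Brauer correspondent.
\end{thm}

\begin{proof}[Proof of Theorems \ref{main} and \ref{inductive}]
Theorem \ref{inductive} is the combination of Theorems \ref{AE} and \ref{others}. Theorem \ref{main} follows from it by Theorem \ref{reduction}.
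\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} C.~Bonnaf\'e and J.~Michel. Computational proof of the Mackey formula for $q>2$. \emph{J. Algebra}, 327:506--526, 2011.

\bibitem{BR} J.~Brough and L.~Ruhstorfer. On the Alperin--McKay conjecture for $2$-blocks of maximal defect. arXiv:2108.05637, 2021.

\bibitem{CE} M.~Cabanes and M.~Enguehard. \emph{Representation theory of finite reductive groups}. Cambridge University Press, 2004.

\bibitem{CS} M.~Cabanes and B.~Sp\"ath. On the inductive Alperin--McKay condition for simple groups of type $A$. \emph{J. Algebra}, 442:104--123, 2015.

\bibitem{Da} E.~C. Dade. Block extensions. \emph{Illinois J. Math.}, 17:198--272, 1973.

\bibitem{DM} F.~Digne and J.~Michel. \emph{Representations of finite groups of Lie type}. Cambridge University Press, 1991.

\bibitem{En} M.~Enguehard. Sur les $l$-blocs unipotents des groupes r\'eductifs finis quand $l$ est mauvais. \emph{J. Algebra}, 230:334--377, 2000.

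\bibitem{GKNT} E.~Giannelli, A.~Kleshchev, G.~Navarro and P.~H. Tiep. Restriction of odd degree characters and natural correspondences. \emph{Int. Math. Res. Not.}, 2017:6089--6118, 2017.

\bibitem{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon. \emph{The classification of the finite simple groups. Number 3}. American Mathematical Society, 1998.

\bibitem{Is} I.~M. Isaacs. \emph{Character theory of finite groups}. Academic Press, 1976.

\bibitem{IMN} I.~M. Isaacs, G.~Malle and G.~Navarro. A reduction theorem for the McKay conjecture. \emph{Invent. Math.}, 170:33--101, 2007.

\bibitem{KeM} R.~Kessar and G.~Malle. Quasi-isolated blocks and Brauer's height zero conjecture. \emph{Ann. of Math. (2)}, 178:321--384, 2013.

\bibitem{Ko} A.~S. Kondrat'ev. Normalizers of the Sylow $2$-subgroups in finite simple groups. \emph{Math. Notes}, 78:338--346, 2005.

\bibitem{KM} A.~S. Kondrat'ev and V.~D. Mazurov. $2$-signalizers of finite simple groups. \emph{Algebra and Logic}, 42:333--348, 2003.

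\bibitem{KS} S.~Koshitani and B.~Sp\"ath. Clifford theory of characters in induced blocks. \emph{Proc. Amer. Math. Soc.}, 143:3687--3702, 2015.

\bibitem{Ma} G.~Malle. The inductive McKay condition for simple groups not of Lie type. \emph{Comm. Algebra}, 36:455--463, 2008.

\bibitem{MS} G.~Malle and B.~Sp\"ath. Characters of odd degree. \emph{Ann. of Math. (2)}, 184:869--908, 2016.

\bibitem{Ru1} L.~Ruhstorfer. Jordan decomposition for the Alperin--McKay conjecture. \emph{Adv. Math.}, 394:108031, 2022.

\bibitem{Ru2} L.~Ruhstorfer. Quasi-isolated blocks and the Alperin--McKay conjecture. arXiv:2103.06394, 2021.

\bibitem{Ru3} L.~Ruhstorfer. The Alperin--McKay conjecture for the prime $2$. arXiv:2204.06373, 2022.

\bibitem{SpAM} B.~Sp\"ath. A reduction theorem for the Alperin--McKay conjecture. \emph{J. Reine Angew. Math.}, 680:153--189, 2013.

\bibitem{SpSurvey} B.~Sp\"ath. Reduction theorems for some global-local conjectures. In \emph{Local representation theory and simple groups}, pages 23--61. European Mathematical Society, 2018.

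\end{thebibliography}

\end{document}
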